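\documentclass[10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\abs}[1]{{\left\lvert #1\right\rvert}}
\DeclareMathOperator{\cd}{cd}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}

\begin{document}

\title[Regular Maps Between Groups of Equal Dimension]{Rigidity of Regular Maps Between Groups of Equal Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Strebel's theorem on subgroups of Poincar\'e duality groups holds for regular maps, that is, Lipschitz maps with fibers of bounded cardinality. If a group of type $FP$ maps regularly to a Poincar\'e duality group, then either it has smaller cohomological dimension or the two groups are quasi-isometric. The corresponding statement holds for connected Lie groups. In particular $\bbZ^3$ does not act translation-like on the Heisenberg group, and a regular map between nilpotent groups that are not quasi-isometric strictly raises both the Hirsch length and the degree of growth. The proof treats the map as a cocycle and shows that recurrence forces it to be coarsely invertible.
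\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Strebel says that a Poincar\'e duality group, such as the fundamental group of a closed aspherical manifold, has no small subgroups of full dimension.

\begin{theorem}[Strebel \cite{Strebel}]\label{t:Strebel}
A subgroup of a $PD_n$ group either has cohomological dimension less than $n$ or has finite index.
\end{theorem}

Geometric group theory has two standard substitutes for the inclusion of a subgroup. The first is a coarse embedding. Cohomological dimension, when finite, is monotone under coarse embeddings (Sauer \cite{Sauer}, extending Shalom \cite{Shalom}). Moreover a coarse embedding between $PD_n$ groups is a quasi-isometry; see Kapovich and Kleiner \cite{KK} and Li \cite{Li}.

The second substitute is weaker. Following Benjamini, Schramm and Tim\'ar \cite{BST}, a map between finitely generated groups is \textbf{regular} if it is Lipschitz and the cardinalities of its fibers are bounded. Coarse embeddings are regular. So are the orbit maps of Whyte's translation-like actions \cite{Whyte}, which are the free actions by permutations of bounded displacement. A regular map may bring arbitrarily distant points together, and the methods just cited do not apply to it. The usual obstructions are growth, asymptotic dimension and separation \cite{BST}, Poincar\'e profiles \cite{HMT1,HMT2}, and isoperimetric profiles \cite{DKLMT}. For nilpotent groups there is also the following.

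\begin{theorem}[Cohen--Pengitore \cite{CP}]\label{t:CP}
If there is an injective Lipschitz map between two finitely generated torsion-free nilpotent groups with the same degree of growth, then their associated Carnot groups are isomorphic.
\end{theorem}

This leaves open what happens when the dimensions agree. None of the results above decides whether $\bbZ^3$ maps regularly to the integer Heisenberg group. Nor do they decide whether one nilpotent group can act translation-like on another which has the same Carnot group but is not quasi-isometric to it. We show that both are impossible, as consequences of a general theorem.

\begin{mthm}\label{T:A}\hfill{}\\
Let $\Gamma$ be a group of type $FP$ and $\Lambda$ a $PD_n$ group. If there is a regular map $\Gamma\to\Lambda$, then either $\cd\Gamma<n$ or $\Gamma$ is quasi-isometric to $\Lambda$.
\end{mthm}

\begin{remarks}\leavevmode
\begin{enumerate}
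\item For fundamental groups of closed aspherical manifolds of the same dimension, a regular map therefore exists if and only if the groups are quasi-isometric. The same holds for polycyclic groups of the same Hirsch length $h$, since these are virtually $PD_h$ groups.
\item Among the six aspherical Thurston geometries, the only regular maps between distinct geometries are those between the quasi-isometric pair $\mathbb H^2\times\bbR$ and $\widetilde{\mathrm{SL}}_2(\bbR)$. In particular neither $\bbZ^3$ nor the Heisenberg group maps regularly to the other, or to $\mathrm{Sol}$.
\item Along the way we prove that cohomological dimension is monotone under regular maps between any two groups of type $FP$ (Corollary \ref{c:cd}).
\end{enumerate}
\end{remarks}

The given map need not be a quasi-isometry, as $t\mapsto\abs{t}$ on $\bbZ$ shows. The defect of this example is that it is not recurrent. We deduce Theorem \ref{T:A} from the following statement about cocycles, whose terms are defined in \S\ref{ss:cocycles}.

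\begin{mthm}\label{T:B}\hfill{}\\
Let $\Gamma$ be a group of type $FP$ with $\cd\Gamma=n$, and let $\Lambda$ be a $PD_n$ group. Let $\alpha:\Gamma\times X\to\Lambda$ be a regular cocycle over a minimal action on a compact space. Then all the orbit maps of $\alpha$ are quasi-isometries, with uniform constants.
\end{mthm}

For nilpotent groups we combine this with the differentiation of cocycles and obtain a dichotomy.

\begin{mthm}\label{T:C}\hfill{}\\
Suppose a finitely generated group $\Gamma$ maps regularly to a finitely generated virtually nilpotent group $\Lambda$. Then either $\Gamma$ and $\Lambda$ are quasi-isometric, or $\Gamma$ is virtually nilpotent and both its Hirsch length and its degree of growth are strictly smaller than those of $\Lambda$.
\end{mthm}

For instance, Shalom \cite{Shalom} gave nilpotent groups with the same Carnot group that are not quasi-isometric. By Theorem \ref{T:C} neither acts translation-like on the other. We do not address the quasi-isometric classification of nilpotent groups itself.

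The method also applies to Lie groups, which need not have lattices. Here a map is called regular if it is coarsely Lipschitz and the preimage of every unit ball can be covered by a bounded number of unit balls.

\begin{mthm}\label{T:D}\hfill{}\\
Let $G$ and $H$ be connected Lie groups with maximal compact subgroups $K_G$ and $K_H$. If there is a regular map $G\to H$, then either $\dim G/K_G<\dim H/K_H$ or $G$ is quasi-isometric to $H$.
\end{mthm}

By \cite{KL} it follows that two symmetric spaces of noncompact type and equal dimension which are related by a regular map are isometric, after rescaling their irreducible factors.

Our argument has some resemblance to Cantrell's differentiation theorem for cocycles between nilpotent groups \cite{Cantrell}, which builds on Austin's work \cite{Austin}. There one studies an equivariant family of maps instead of a single map, extracts a limit, and uses recurrence to prove that the limit is invertible. We work with the family of translates of a regular map. The passage to such families goes back to Gromov \cite{Gromov} and Shalom \cite{Shalom}, and it is used for regular maps in \cite{DKLMT}. In Theorem \ref{T:B} the recurrence is topological. In Theorem \ref{T:C} we use Cantrell's way of finding the derivative, by averaging the abelianized cocycle.

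The new step is the proof of invertibility. Seen from a point of the target that goes to infinity, a regular map breaks into finitely many maps, which we think of as sheets. A sheet is \emph{essential} if it is nonzero on top-dimensional cohomology. We show that every regular map has an essential sheet somewhere, and that an essential map has one everywhere. Essential sheets are coarsely onto, so only boundedly many of them can lie over one place. Where their number is largest, none of them can fold. Maximizing a number of sheets is an idea from the topology of maps of bounded multiplicity into $\bbR^n$; compare Bonk and Kleiner \cite{BK}, and Dymond, Kalu\v{z}a and Kopeck\'a \cite{DKK}.

Section \ref{s:background} fixes notation and reduces to groups with finite free resolutions. In \S\ref{s:fibers} we show that the top cohomology of the source is carried by pieces of fibers, and in \S\ref{s:limits} we turn these pieces into essential sheets. Section \ref{s:main} proves Theorems \ref{T:B} and \ref{T:A}. Theorems \ref{T:C} and \ref{T:D} are proved in \S\ref{s:nilpotent} and \S\ref{s:Lie}.

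\section{Background and Notation}\label{s:background}

\subsection{Regular Maps and Cocycles}\label{ss:cocycles}
Finitely generated groups carry left-invariant word metrics $d$. We write $B(g,r)$ for the closed ball and $B(r)=B(e,r)$. Fix $L,k\ge1$ and let $\calR$ be the set of $L$-Lipschitz maps $\Gamma\to\Lambda$ whose fibers have at most $k$ points. It is closed in $\Lambda^\Gamma$ for the topology of pointwise convergence, and
\[
\calR_0=\{\varphi\in\calR:\varphi(e)=e\}
\]
is compact and metrizable. The \textbf{translates} of $\varphi\in\calR$ are the maps
\[
\varphi_{\lambda,\gamma}(g)=\lambda^{-1}\varphi(\gamma g)\qquad(\lambda\in\Lambda,\ \gamma\in\Gamma).
\]
If $\varphi_{\lambda_j,\gamma_j}\to\psi$, we call $\psi$ the \textbf{limit of $\varphi$ along} $(\lambda_j,\gamma_j)$. Such a limit exists along a subsequence whenever $d(\lambda_j,\varphi(\gamma_j))$ is bounded.

Let $\Gamma$ act by homeomorphisms on a compact space $X$. A continuous map $\alpha:\Gamma\times X\to\Lambda$ is a \textbf{cocycle} if $\alpha(\gamma_1\gamma_2,x)=\alpha(\gamma_1,\gamma_2\cdot x)\alpha(\gamma_2,x)$. Its \textbf{orbit maps} are $\varphi_x(\gamma)=\alpha(\gamma^{-1},x)^{-1}$. They satisfy
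\begin{equation}\label{eq:orbit}
\varphi_x(\gamma g)=\varphi_x(\gamma)\,\varphi_{\gamma^{-1}\cdot x}(g),
\end{equation}
so they are uniformly Lipschitz. We call $\alpha$ \textbf{regular} if the cardinalities of the fibers of the $\varphi_x$ are bounded independently of $x$.

Conversely, $\Gamma$ acts on $\calR_0$ by $\gamma^{-1}\cdot\varphi=\varphi_{\varphi(\gamma),\gamma}$. The formula $\alpha(\gamma,\varphi)=\varphi(\gamma^{-1})^{-1}$ defines a regular cocycle over this action, whose orbit map at $\varphi$ is $\varphi$ itself. We call it the \textbf{tautological cocycle}.

\subsection{Reduction to finite free resolutions}\label{ss:reduction}
We use the following facts from \cite[Chapter VIII]{Brown}. A group is of type $FP$ (resp.\ $FL$) if $\bbZ$ has a resolution of finite length by finitely generated projective (resp.\ free) modules over its group ring. For a group of type $FP$,
\begin{equation}\label{eq:cd}
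\cd\Gamma=\max\{m:H^m(\Gamma;\bbZ\Gamma)\ne0\}.
\end{equation}
A group $\Lambda$ of type $FP$ is a $PD_n$ group if $H^*(\Lambda;\bbZ\Lambda)$ is infinite cyclic and concentrated in degree $n$. A group of type $FL$ and dimension $n\ge1$ has a finite free resolution of length $n$.

If $\Gamma$ is of type $FP$, then $\Gamma\times\bbZ$ is of type $FL$. Indeed, in the product resolution each projective module occurs in two consecutive degrees, so the finiteness obstruction vanishes. Multiplying by $\bbZ$ raises the dimension by one and preserves Poincar\'e duality. If $\varphi$ is regular then so is $\varphi\times\mathrm{id}_\bbZ$. The limits of $\varphi\times\mathrm{id}_\bbZ$ are the products of a limit $\psi$ of $\varphi$ with a translation, and such a product is a quasi-isometry only if $\psi$ is.

Hence it suffices to prove Corollary \ref{c:cd} and Theorem \ref{t:limit} below under the following assumption, which is in force through \S\ref{ss:construction}. There are finite free resolutions
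\[
P_*\overset{\epsilon}{\longrightarrow}\bbZ\ \text{ over }\bbZ\Gamma,\qquad Q_*\overset{\epsilon}{\longrightarrow}\bbZ\ \text{ over }\bbZ\Lambda,
\]
and $Q_*$ has length $n=\cd\Lambda$.

\subsection{Cells and Chain Maps}
Fix a $\bbZ\Gamma$-basis of each $P_i$. The translates $\sigma=\gamma b$ of the basis elements $b$ form a $\bbZ$-basis. We call them \textbf{cells}, and we call $\bar\sigma=\gamma$ the \textbf{position} of $\sigma$. The \textbf{support} of a chain or cochain is the set of positions of the cells on which it is nonzero. We use the same language for $Q_*$. The finitely supported integral cochains on $P_*$ compute $H^*(\Gamma;\bbZ\Gamma)$. The group acts on them by $(\gamma c)(\sigma)=c(\gamma^{-1}\sigma)$.

In degree zero, ``cycle'' will mean a chain of augmentation zero. The cycles supported in $B(R)$ form a finitely generated abelian group. Filling its generators and translating, we see that $P_*$ is \textbf{uniformly acyclic}: for each $R$ there is $R'$ such that every cycle supported in a ball $B(\gamma,R)$ bounds a chain supported in $B(\gamma,R')$.

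\begin{lemma}\label{l:chain}
There are $C\ge1$ and augmentation preserving chain maps of abelian groups $\varphi_\#:P_*\to Q_*$, for $\varphi\in\calR$, such that for every cell $\sigma$:
\begin{enumerate}
\item $(\varphi_{\lambda,\gamma})_\#\sigma=\lambda^{-1}\varphi_\#(\gamma\sigma)$;
\item $\varphi_\#\sigma$ is a locally constant function of $\varphi$;
\item $\varphi_\#\sigma$ is supported in $B(\varphi(\bar\sigma),C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to define $\varphi_\#b$ for basis elements $b$ and $\varphi\in\calR_0$, since (1) then determines $\varphi_\#$. In degree zero put $\varphi_\#b=\epsilon(b)q_0$, where $q_0\in Q_0$ is a fixed chain of augmentation one. Suppose the maps are defined below the degree of $b$. The cycle $\varphi_\#\partial b$ is a locally constant function on the compact space $\calR_0$, so it takes finitely many values. Choose a filling of each value, and let $\varphi_\#b$ be the chosen filling. Only finitely many chains are chosen in all, which gives (3).
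\end{proof}

We enlarge $C$ so that the boundary of any cell $\sigma$ of $P_*$ or $Q_*$ is supported in $B(\bar\sigma,C)$. Since $\varphi$ has finite fibers, $\varphi^\#\omega=\omega\circ\varphi_\#$ is finitely supported whenever $\omega$ is. We obtain a homomorphism
\[
\varphi^*:H^n(\Lambda;\bbZ\Lambda)\longrightarrow H^n(\Gamma;\bbZ\Gamma).
\]

\begin{defn}
A map $\varphi\in\calR$ is \textbf{essential} if $\varphi^*\neq0$.
\end{defn}

\section{Cohomology Along the Fibers}\label{s:fibers}

In this section we fix $\varphi\in\calR$ and show that the top cohomology of $\Gamma$ comes from isolated pieces of the fibers of $\varphi$. Poincar\'e duality is not needed yet.

Put $r_i=(L+1+n-i)C$ for $0\le i\le n$. For an $i$-cell $\tau$ of $Q_*$ set
\[
A_\tau=\varphi^{-1}\big(B(\bar\tau,r_i)\big).
\]
This set has at most $k\abs{B(r_0)}$ points. If $\tau'$ occurs in $\partial\tau$, then $A_\tau\subset A_{\tau'}$.

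The \textbf{$\rho$-components} of a subset of a metric space are the classes of the equivalence relation on it generated by $d(a,a')\le\rho$. For an $n$-cell $\tau$, let $\tau^*$ be the dual cochain. Then $\varphi^\#\tau^*$ is supported in $A_\tau$. Given a $\rho$-component $A$ of $A_\tau$, let $c_{\tau,A}$ be the cochain that agrees with $\varphi^\#\tau^*$ on the cells with position in $A$ and vanishes on the others.

\begin{proposition}\label{p:fibers}
We have $H^m(\Gamma;\bbZ\Gamma)=0$ for $m>n$. For every $\rho\ge C$ the cochains $c_{\tau,A}$ are cocycles, and their classes generate $H^n(\Gamma;\bbZ\Gamma)$ as an abelian group.
\end{proposition}

The idea is to take one copy of each cell of $Q_*$ for each piece of the fiber above it. The resulting complex has dimension $n$, and it is coarsely faithful to $\Gamma$ because the pieces have bounded diameter.

\begin{proof}
Let $K_i$ be the free abelian group on the pairs $(\tau,A)$, where $\tau$ is an $i$-cell of $Q_*$ and $A$ is a $\rho$-component of $A_\tau$. For $a\in A_\tau$ write $\langle\tau,a\rangle$ for the pair consisting of $\tau$ and the component of $a$. Extend this notation linearly to $\langle z,a\rangle$, for chains $z$ all of whose cells $\tau$ satisfy $a\in A_\tau$. Define
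\[
\partial\langle\tau,a\rangle=\langle\partial\tau,a\rangle .
\]
This is well defined, because each component of $A_\tau$ lies in a single component of $A_{\tau'}$ when $\tau'$ occurs in $\partial\tau$. It makes $K_*$ a chain complex that vanishes above degree $n$. We augment it by $\langle\tau,a\rangle\mapsto\epsilon(\tau)$.

Define $q:P_*\to K_*$ by
\[
q(\sigma)=\langle\varphi_\#\sigma,\bar\sigma\rangle,
\]
which makes sense by Lemma \ref{l:chain}(3). Suppose $\sigma'$ occurs in $\partial\sigma$ and $\tau'$ occurs in $\varphi_\#\sigma'$. Then $d(\varphi(\bar\sigma),\bar\tau')\le LC+C=r_n$, so both $\bar\sigma$ and $\bar\sigma'$ lie in $A_{\tau'}$. They lie in the same component, since $d(\bar\sigma,\bar\sigma')\le C\le\rho$. Therefore
\[
q(\partial\sigma)=\langle\varphi_\#\partial\sigma,\bar\sigma\rangle=\partial q(\sigma),
\]
and $q$ is an augmentation preserving chain map. For an $n$-cell $\sigma$, the coefficient of $(\tau,A)$ in $q(\sigma)$ is $c_{\tau,A}(\sigma)$. As $K_{n+1}=0$, it follows that $c_{\tau,A}$ is a cocycle.

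Every component $A$ has diameter at most $\rho k\abs{B(r_0)}$. We use this to construct an augmentation preserving chain map $g:K_*\to P_*$ such that $g(\tau,A)$ is supported within a uniformly bounded distance of $A$. In degree zero choose $a\in A$ and put $g(\tau,A)=\epsilon(\tau)\,ap_0$, where $p_0\in P_0$ is a fixed chain of augmentation one. Inductively, $g\partial(\tau,A)$ is a cycle supported in a ball of uniformly bounded radius about a point of $A$. We fill it by uniform acyclicity.

Now $gq$ preserves the augmentation and moves supports by a bounded distance. The same induction gives maps $h:P_i\to P_{i+1}$ that move supports by a bounded distance and satisfy
\[
\mathrm{id}-gq=\partial h+h\partial .
\]

Let $c$ be a finitely supported cocycle on $P_m$. Then $c\circ h$ is finitely supported, and $c-c\circ gq$ is its coboundary. If $m>n$, then $q$ vanishes on $P_m$, so $[c]=0$. If $m=n$, then
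\[
c\circ gq=\sum_{(\tau,A)}c\big(g(\tau,A)\big)\,c_{\tau,A}.
\]
This sum is finite. Indeed, in a nonzero term $A$ meets a fixed bounded neighborhood of the support of $c$, and each point of $\Gamma$ lies in only finitely many of the sets $A_\tau$.
\end{proof}

Together with \eqref{eq:cd} and \S\ref{ss:reduction}, the first assertion gives the following.

\begin{corollary}\label{c:cd}
If $\Gamma$ and $\Lambda$ are of type $FP$ and there is a regular map $\Gamma\to\Lambda$, then $\cd\Gamma\le\cd\Lambda$.
\end{corollary}

\section{Limits of a Regular Map}\label{s:limits}

The purpose of this section is to prove the following.

\begin{proposition}\label{p:essential}
Suppose that $\cd\Gamma=n$ and that $\Lambda$ is a $PD_n$ group.
\begin{enumerate}
\item Every $\varphi\in\calR$ has an essential limit.
\item There is $r$ such that the image of every essential $\varphi\in\calR$ meets every ball of radius $r$ in $\Lambda$.
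\item Let $\varphi\in\calR$ be essential and let $\lambda_j$ be any sequence in $\Lambda$. After passing to a subsequence, there are $\gamma_j\in\Gamma$ such that $\varphi$ has an essential limit along $(\lambda_j,\gamma_j)$.
\end{enumerate}
\end{proposition}

In (1) the position in the target is chosen for us, whereas in (3) we may prescribe it. Both statements rest on the decomposition of $\varphi$ into sheets.

\begin{lemma}\label{l:split}
Let $\varphi\in\calR$ and $\lambda_j\in\Lambda$. Let $\omega$ be an $n$-cochain on $Q_*$ supported in $B(r-C)$, and put $A_j=\varphi^{-1}(B(\lambda_j,r))$. After passing to a subsequence, there are $l\ge0$, $R>0$, points $\gamma_j^1,\dots,\gamma_j^l\in A_j$ and maps $\psi^1,\dots,\psi^l\in\calR$ such that $\psi^i$ is the limit of $\varphi$ along $(\lambda_j,\gamma_j^i)$ and
\begin{equation}\label{eq:split}
\varphi^\#(\lambda_j\omega)=\sum_{i=1}^l\gamma_j^i\,(\psi^i)^\#\omega .
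\end{equation}
The $i$-th summand is supported in $A_j\cap B(\gamma_j^i,R)$, and these sets are pairwise disjoint.
\end{lemma}

\begin{proof}
The sets $A_j$ have bounded cardinality. Enumerate them, and pass to a subsequence along which the cardinality is constant and each mutual distance either stays bounded or tends to infinity. Choose one sequence of points from each class of sequences at bounded distance. We obtain $\gamma_j^i\in A_j$ and $R$ such that
\[
A_j\subset\bigcup_iB(\gamma_j^i,R),\qquad d(\gamma_j^i,\gamma_j^{i'})\to\infty\quad(i\ne i').
\]
Since $d(\lambda_j,\varphi(\gamma_j^i))\le r$, we may assume that the limits $\psi^i$ exist.

By Lemma \ref{l:chain}(1) and (2), for each cell $\sigma$ and all large $j$,
\begin{equation}\label{eq:eventually}
\big((\psi^i)^\#\omega\big)(\sigma)=\big(\varphi^\#(\lambda_j\omega)\big)(\gamma_j^i\sigma).
\end{equation}
The cochain $\varphi^\#(\lambda_j\omega)$ is supported in $A_j$. If $\bar\sigma\notin B(R)$, then $\gamma_j^i\bar\sigma\notin A_j$ for large $j$. Hence $(\psi^i)^\#\omega$ is supported in $B(R)$. Only finitely many cells have position in $B(R)$, so for large $j$ the equality \eqref{eq:eventually} holds for all of them at once. Discarding finitely many $j$ gives the lemma.
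\end{proof}

\begin{proof}[Proof of Proposition \ref{p:essential}]
(1) By \eqref{eq:cd} we have $H^n(\Gamma;\bbZ\Gamma)\ne0$. Take $\rho_j\to\infty$. Proposition \ref{p:fibers} provides $n$-cells $\tau_j$ and $\rho_j$-components $D_j$ of $A_{\tau_j}$ such that
\[
[c_{\tau_j,D_j}]\neq0 .
\]
Along a subsequence $\tau_j=\lambda_j\tau$ for one basis element $\tau$. Apply Lemma \ref{l:split} with $\omega=\tau^*$ and $r=r_n$, so that $A_j=A_{\tau_j}$. Once $\rho_j\ge R$, each set $A_j\cap B(\gamma_j^i,R)$ lies in a single $\rho_j$-component of $A_j$. Thus $c_{\tau_j,D_j}$ is the sum of some of the terms in \eqref{eq:split}. One of these terms has nonzero class, and the corresponding $\psi^i$ is essential.

(2) Let $\omega$ represent a generator of $H^n(\Lambda;\bbZ\Lambda)\cong\bbZ$, and choose $r$ so that $\omega$ is supported in $B(r-C)$. For every $\lambda\in\Lambda$ we have $[\lambda\omega]=\pm[\omega]$. So if $\varphi$ is essential, then
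\begin{equation}\label{eq:everywhere}
[\varphi^\#(\lambda\omega)]\ne0\qquad\text{for all }\lambda\in\Lambda .
\end{equation}
In particular $\varphi^{-1}(B(\lambda,r))$, which contains the support of this cochain, is nonempty.

(3) Apply Lemma \ref{l:split} to the same $\omega$. By \eqref{eq:everywhere}, one of the terms in \eqref{eq:split} has nonzero class.
\end{proof}

\section{Construction of the Quasi-Isometry and Proof of the Main Theorems}\label{s:main}

\begin{theorem}\label{t:limit}
Let $\Gamma$ be of type $FP$ with $\cd\Gamma=n$, and let $\Lambda$ be a $PD_n$ group. Then every regular map $\varphi:\Gamma\to\Lambda$ has a limit that is a quasi-isometry.
\end{theorem}

\subsection{Stacks of sheets}\label{ss:construction}
We need to keep track of several sheets over the same part of the target.

\begin{defn}
A finite family $(\psi_i)$ in $\calR$ is a \textbf{stack} of $\varphi$ along a sequence $\lambda_j$ if there are sequences $\gamma_j^i$ such that $\psi_i$ is the limit of $\varphi$ along $(\lambda_j,\gamma_j^i)$, and $d(\gamma_j^i,\gamma_j^{i'})\to\infty$ for $i\ne i'$.
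\end{defn}

The maps $\psi_i$ need not be distinct. Note that the sequence $\lambda_j$ is the same for all $i$.

\begin{lemma}\label{l:bounded}
A stack of $\varphi$ has at most $k\abs{B(r)}$ essential members, where $r$ is as in Proposition \ref{p:essential}(2).
\end{lemma}

\begin{proof}
For each essential $\psi_i$ choose $a_i$ with $\psi_i(a_i)\in B(r)$. For large $j$ the points $\gamma_j^ia_i$ are distinct and lie in $\varphi^{-1}(B(\lambda_j,r))$.
\end{proof}

\begin{lemma}\label{l:transitive}
Let $(\psi_i)$ be a stack of $\varphi$. For each $i$ let $(\psi_{i,a})_a$ be a stack of $\psi_i$, all of them along the same sequence $\mu_j$. Then the whole family $(\psi_{i,a})_{i,a}$ is a stack of $\varphi$.
\end{lemma}

\begin{proof}
Let $\psi_i$ be the limit of $\varphi$ along $(\lambda_t,\gamma_t^i)$, and let $\psi_{i,a}$ be the limit of $\psi_i$ along $(\mu_j,\delta_j^{i,a})$. For fixed $j$, as $t\to\infty$,
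\[
\varphi_{\lambda_t\mu_j,\ \gamma_t^i\delta_j^{i,a}}\longrightarrow(\psi_i)_{\mu_j,\,\delta_j^{i,a}} .
\]
Choose $t=t(j)$ so large that the two sides are within $1/j$ for a fixed metric on $\calR$, and that points $\gamma_t^i\delta_j^{i,a}$ with different $i$ are at distance at least $j$. Two such points with the same $i$ are at distance $d(\delta_j^{i,a},\delta_j^{i,a'})$, which tends to infinity. So the family is a stack along $\lambda_{t(j)}\mu_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:limit}]
By Proposition \ref{p:essential}(1) there is a nonempty stack of $\varphi$ all of whose members are essential. By Lemma \ref{l:bounded} we may choose such a stack $(\psi_1,\dots,\psi_m)$ with $m$ maximal. The map $\psi_1$ is Lipschitz, and its image is coarsely dense by Proposition \ref{p:essential}(2). We claim that
\begin{equation}\label{eq:proper}
d(a_j,b_j)\to\infty\qquad\text{implies}\qquad d(\psi_1(a_j),\psi_1(b_j))\to\infty .
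\end{equation}
Granting this, $\psi_1$ is a coarse equivalence between Cayley graphs, and hence a quasi-isometry.

Suppose \eqref{eq:proper} fails. Then there are $a_j,b_j$ with $d(a_j,b_j)\to\infty$ and $d(\psi_1(a_j),\psi_1(b_j))$ bounded. Put $\mu_j=\psi_1(a_j)$. Apply Proposition \ref{p:essential}(3) to $\psi_1,\dots,\psi_m$ in turn. Along a common subsequence, each $\psi_i$ has an essential limit $\psi_i'$ along some $(\mu_j,\delta_j^i)$.

After a further extraction, the distance from $\delta_j^1$ to one of $a_j$, $b_j$ tends to infinity. Call that sequence $c_j$. Since $d(\mu_j,\psi_1(c_j))$ is bounded, we may assume that $\psi_1$ has a limit $\chi$ along $(\mu_j,c_j)$. Thus $(\psi_1',\chi)$ is a stack of $\psi_1$ along $\mu_j$. By Lemma \ref{l:transitive},
\[
(\psi_1',\dots,\psi_m',\chi)
\]
is a stack of $\varphi$.

The extra sheet $\chi$ need not be essential. But it belongs to $\calR$, so by Proposition \ref{p:essential}(1) it has an essential limit $\chi'$ along some $(\nu_j,\eta_j)$. By Proposition \ref{p:essential}(3), after passing to a subsequence, each $\psi_i'$ has an essential limit $\psi_i''$ along the same sequence $\nu_j$. By Lemma \ref{l:transitive} again,
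\[
(\psi_1'',\dots,\psi_m'',\chi')
\]
is a stack of $\varphi$. All its $m+1$ members are essential, which contradicts the choice of $m$.
\end{proof}

\subsection{Proof of Theorem \ref{T:B}}
\begin{proof}
For suitable $L$ and $k$, the assignment $x\mapsto\varphi_x$ is a continuous map $X\to\calR_0$. It is equivariant by \eqref{eq:orbit}. Fix $x_0\in X$. By Theorem \ref{t:limit}, $\varphi_{x_0}$ has a limit $\psi$, along some $(\lambda_j,\gamma_j)$, which is a quasi-isometry. Then $\varphi_{\gamma_j^{-1}\cdot x_0}\to\psi(e)^{-1}\psi$. By compactness, $\psi(e)^{-1}\psi=\varphi_{x_1}$ for some $x_1\in X$.

Choose $D$ such that $\varphi_{x_1}$ is a $(D,D)$-quasi-isometric embedding with $D$-dense image. The set of $x$ for which $\varphi_x$ has these two properties is invariant. It is also closed. This is clear for the first property. For the second, note that the first confines the preimage of $B(\lambda,D)$ to a finite set independent of $x$. By minimality the set is all of $X$.
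\end{proof}

\subsection{Theorem \ref{T:B} implies Theorem \ref{T:A}}
\begin{proof}
By Corollary \ref{c:cd} we have $\cd\Gamma\le n$. Suppose equality holds. For suitable $L$ and $k$ the compact $\Gamma$-space $\calR_0$ is nonempty, so it contains a minimal closed invariant set. Apply Theorem \ref{T:B} to the tautological cocycle over this set.
\end{proof}

\section{Nilpotent Groups}\label{s:nilpotent}

Let $\Gamma$ and $\Lambda$ be finitely generated torsion-free nilpotent groups, with associated Carnot groups $G_\infty$ and $H_\infty$. The dimensions of these Carnot groups are the Hirsch lengths $h(\Gamma)$ and $h(\Lambda)$. To apply Theorem \ref{T:A} we must pass from growth to dimension. For injective maps this is Theorem \ref{t:CP}. We give a proof for regular maps by averaging the abelianized cocycle, as in \cite{Cantrell}.

We use three known results.
\begin{itemize}
\item The reduced first cohomology of a nilpotent group vanishes in every unitary representation without nonzero invariant vectors \cite{Guichardet}.
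\item The rescaled word metrics of $\Gamma$ converge to a Carnot--Carath\'eodory metric on $G_\infty$. Under this convergence the rescaled abelianization maps converge to the projection onto the first layer $\Gamma^{ab}\otimes\bbR$ \cite{Pansu1}.
\item A Lipschitz map between Carnot groups is differentiable almost everywhere, and its differentials are graded homomorphisms \cite{Pansu2}.
\end{itemize}

\begin{proposition}\label{p:growth}
If $\Gamma$ and $\Lambda$ have the same degree of growth and there is a regular map $\Gamma\to\Lambda$, then there is a surjective homomorphism $G_\infty\to H_\infty$.
\end{proposition}

\begin{proof}
Since $\Gamma$ is amenable, the nonempty compact space $\calR_0$ carries an ergodic invariant probability measure $\mu$. Let $\pi:\Lambda\to W=\Lambda^{ab}\otimes\bbR$ be the natural map, and put
\[
\ell(\gamma)=\int\pi(\varphi(\gamma))\,d\mu(\varphi),\qquad u_\gamma(\varphi)=\pi(\varphi(\gamma))-\ell(\gamma).
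\]
By \eqref{eq:orbit}, $\ell$ is a homomorphism, and $u$ is a cocycle for the representation of $\Gamma$ on the mean zero functions in $L^2(\mu;W)$. This representation has no nonzero invariant vectors. So $u$ can be approximated on the generators by coboundaries, and hence $\|u_\gamma\|_2=o(\abs{\gamma})$.

The maps $\gamma\mapsto u_\gamma(\varphi)$ are uniformly Lipschitz. Also, for each $\varepsilon>0$, the balls $B(t)$ have $\varepsilon t$-dense subsets of bounded cardinality. It follows that $t^{-1}\max_{\gamma\in B(t)}\abs{u_\gamma}\to0$ in $L^2$. We can therefore choose $\varphi\in\calR_0$, $t_j\to\infty$ and $\varepsilon_j\to0$ with $\varepsilon_jt_j\ge1$ such that
\begin{equation}\label{eq:sublinear}
\abs{\pi(\varphi(\gamma))-\ell(\gamma)}\le\varepsilon_jt_j\qquad\text{for all }\gamma\in B(t_j).
\end{equation}
Rescaled by $1/t_j$, the map $\varphi$ subconverges to a Lipschitz map from the unit ball of $G_\infty$ to $H_\infty$. By \eqref{eq:sublinear}, its first layer component is the linear map induced by $\ell$. Its differential at any point of differentiability is thus a homomorphism $\Phi:G_\infty\to H_\infty$ that induces $\ell$ on first layers. Since the first layer generates $H_\infty$, it remains to show that $\ell(\Gamma)$ spans $W$.

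If it does not, there is a nonzero linear form $\xi$ on $W$ that vanishes on $\ell(\Gamma)$. By \eqref{eq:sublinear}, $\xi\pi=O(\varepsilon_jt_j)$ on the set $S_j=\varphi(B(t_j))\subset B(Lt_j)$. Choose $s\in\Lambda$ with $\xi\pi(s)\ne0$. Translating $S_j$ by powers of $s$, we find $\lfloor1/\varepsilon_j\rfloor$ disjoint copies of $S_j$ in a ball of radius $O(t_j)$. If $Q$ is the common degree of growth, this gives $\abs{S_j}=O(\varepsilon_jt_j^Q)$. But $\abs{S_j}\ge\abs{B(t_j)}/k$, which is comparable to $t_j^Q$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:C}]
A regular map gives $\abs{B_\Gamma(t)}\le k\abs{B_\Lambda(Lt)}$. So the degree of growth of $\Gamma$ is at most that of $\Lambda$, and $\Gamma$ is virtually nilpotent by Gromov's theorem \cite{GromovPG}. Composing with quasi-isometries, we may assume that both groups are torsion-free and nilpotent. They are then Poincar\'e duality groups of dimensions $h(\Gamma)$ and $h(\Lambda)$.

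Suppose they are not quasi-isometric. Theorem \ref{T:A} gives $h(\Gamma)<h(\Lambda)$. Hence there is no surjective homomorphism $G_\infty\to H_\infty$, and by Proposition \ref{p:growth} the degrees of growth differ.
\end{proof}

\section{Connected Lie Groups}\label{s:Lie}

We now prove Theorem \ref{T:D}. The topological degree replaces $\varphi^*$, and only the proof of Proposition \ref{p:essential} needs to be changed.

Give $M=G/K_G$ and $N=H/K_H$ invariant Riemannian metrics, orientations, and base points $o$ and $o'$. These manifolds are quasi-isometric to $G$ and $H$, and they are diffeomorphic to Euclidean spaces. By homogeneity they are uniformly contractible. Put $n=\dim N$, and assume that $\dim M\ge n\ge1$. (If $n=0$, then $N$ is a point, and a regular map forces $M$ to be a point too.)

A regular map $M\to N$ lies at bounded distance from a Lipschitz one. To see this, map $M$ to the nerve of a cover by unit balls centered at a net, using a uniformly Lipschitz partition of unity. Then map the nerve to $N$ one skeleton at a time. Each extension over a simplex is made by translating to $o'$ and coning in fixed Euclidean coordinates, so the Lipschitz constants are uniform.

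Let $\calR$ now be the set of $L$-Lipschitz maps $M\to N$ for which the preimage of an open unit ball never contains $k+1$ points at mutual distances at least $2$. For suitable $L$ and $k$ it is nonempty. Its members are proper, and it is closed under locally uniform convergence. Translates are defined by
\[
\varphi_{\lambda,\gamma}=\lambda^{-1}\circ\varphi\circ\gamma\qquad(\lambda\in H,\ \gamma\in G).
\]
Limits and stacks are defined as before, with $d(\gamma o,\gamma'o)$ in place of $d(\gamma,\gamma')$. By the Arzel\`a--Ascoli theorem, limits exist along a subsequence whenever $d(\lambda_jo',\varphi(\gamma_jo))$ is bounded.

\begin{lemma}\label{l:Lie fibers}
Let $\varphi\in\calR$ and $\rho\ge4$, and triangulate $N$ with simplices of diameter less than $1/2$. Then $\dim M=n$. Moreover, there are an open $n$-simplex $\tau$ and a $\rho$-component $A$ of $\varphi^{-1}(\tau)$ such that $\varphi:A\to\tau$ has nonzero degree.
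\end{lemma}

\begin{proof}
For an open simplex $\tau$, let $A_\tau$ be the preimage of its open star. It is covered by $k$ balls of radius $2$. So it has at most $k$ $\rho$-components, and these are open and of uniformly bounded diameter. If $\tau'$ is a face of $\tau$, then $A_\tau\subset A_{\tau'}$.

Form a complex $K$ with one copy $(\tau,A)$ of $\tau$ for each $\rho$-component $A$ of $A_\tau$. Its face corresponding to $\tau'$ is $(\tau',A')$, where $A'\supset A$. This complex is locally finite and has dimension at most $n$. Let $x\in M$, and let $\tau$ be the open simplex containing $\varphi(x)$. Define $q(x)$ to be the copy of $\varphi(x)$ in $(\tau,A)$, where $x\in A$. For $x'$ near $x$, the closed cell of $q(x')$ contains the cell of $q(x)$. It follows that $q:M\to K$ is continuous. It is proper because $\varphi$ is.

By uniform contractibility there is a continuous map $g:K\to M$ that sends each cell $(\tau,A)$ within a uniformly bounded distance of $A$. This map is proper. The composition $gq$ is at bounded distance from the identity, so it is properly homotopic to the identity, again by uniform contractibility. Therefore $q^*:H_c^*(K)\to H_c^*(M)$ is onto, which forces $\dim M=n$.

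The group $H^n_c(K)$ is generated by the classes of the open $n$-cells. The image of the class of $(\tau,A)$ in $H^n_c(M)\cong\bbZ$ is the degree of $\varphi:A\to\tau$. One of these degrees is therefore nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:D}]
By Lemma \ref{l:Lie fibers} we have $\dim M=n$. Call $\varphi\in\calR$ essential if $\deg\varphi\ne0$.

Let $\varphi\in\calR$ and $\lambda_j\in H$, and put $y_j=\lambda_jo'$. The preimage of the open unit ball about $y_j$ is covered by at most $k$ balls of radius $2$ centered in it. Group the centers as in Lemma \ref{l:split}. Along a subsequence we obtain $R$ and sequences $\gamma_j^i$, with $d(\gamma_j^io,\gamma_j^{i'}o)\to\infty$ for $i\neq i'$, such that this preimage lies in $\bigcup_iB(\gamma_j^io,R-1)$ and $\varphi$ has a limit $\psi^i$ along $(\lambda_j,\gamma_j^i)$.

The preimage under $\psi^i$ of the open unit ball about $o'$ lies in $B(o,R-1)$. The local degree is stable under uniform convergence. So for large $j$, $\deg\psi^i$ equals the local degree of $\varphi$ on $B(\gamma_j^io,R)$ at $y_j$. By additivity,
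\[
\deg\varphi=\sum_i\deg\psi^i .
\]
This proves the analog of Proposition \ref{p:essential}(3).

For the analog of (1), apply Lemma \ref{l:Lie fibers} with $\rho_j\to\infty$ to get simplices $\tau_j$ and components $D_j$. Choose $\lambda_j$ so that $y_j\in\tau_j$. Once $\rho_j\ge2R$, each set $\varphi^{-1}(y_j)\cap B(\gamma_j^io,R)$ lies in a single $\rho_j$-component of $\varphi^{-1}(\tau_j)$. So the nonzero degree of $\varphi:D_j\to\tau_j$ is a sum of some of the numbers $\deg\psi^i$, and one of the $\psi^i$ is essential.

Finally, essential maps are surjective, which is the analog of (2). As in Lemma \ref{l:bounded}, a stack therefore has at most $k$ essential members. Lemma \ref{l:transitive} and the proof of Theorem \ref{t:limit} use nothing beyond these facts and the existence of limits. They yield a limit of $\varphi$ that is a quasi-isometry $M\to N$.
\end{proof}

\begin{thebibliography}{99}

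\bibitem{Austin} T. Austin, \emph{Integrable measure equivalence for groups of polynomial growth}, with an appendix by L. Bowen, Groups Geom. Dyn. \textbf{10} (2016), 117--154.

\bibitem{BST} I. Benjamini, O. Schramm and \'A. Tim\'ar, \emph{On the separation profile of infinite graphs}, Groups Geom. Dyn. \textbf{6} (2012), 639--658.

\bibitem{BK} M. Bonk and B. Kleiner, \emph{Rigidity for quasi-M\"obius group actions}, J. Differential Geom. \textbf{61} (2002), 81--106.

\bibitem{Brown} K. S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem{Cantrell} M. Cantrell, \emph{Differentiability of integrable measurable cocycles between nilpotent groups}, arXiv:1509.08966.

\bibitem{CP} D. B. Cohen and M. Pengitore, \emph{Translation-like actions of nilpotent groups}, J. Topol. Anal. \textbf{11} (2019).

\bibitem{DKLMT} T. Delabie, J. Koivisto, F. Le Ma\^itre and R. Tessera, \emph{Quantitative measure equivalence between amenable groups}, Ann. H. Lebesgue \textbf{5} (2022), 1417--1487.

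\bibitem{DKK} M. Dymond, V. Kalu\v{z}a and E. Kopeck\'a, \emph{Mapping $n$ grid points onto a square forces an arbitrarily large Lipschitz constant}, Geom. Funct. Anal. \textbf{28} (2018), 589--644.

\bibitem{GromovPG} M. Gromov, \emph{Groups of polynomial growth and expanding maps}, Publ. Math. IH\'ES \textbf{53} (1981), 53--73.

\bibitem{Gromov} M. Gromov, \emph{Asymptotic invariants of infinite groups}, London Math. Soc. Lecture Note Ser. 182, Cambridge Univ. Press, 1993.

\bibitem{Guichardet} A. Guichardet, \emph{Sur la cohomologie des groupes topologiques II}, Bull. Sci. Math. \textbf{96} (1972), 305--332.

\bibitem{HMT1} D. Hume, J. M. Mackay and R. Tessera, \emph{Poincar\'e profiles of groups}, Rev. Mat. Iberoam. \textbf{36} (2020), 1835--1886.

\bibitem{HMT2} D. Hume, J. M. Mackay and R. Tessera, \emph{Poincar\'e profiles of Lie groups and a coarse geometric dichotomy}, Geom. Funct. Anal. \textbf{32} (2022), 1063--1133.

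\bibitem{KK} M. Kapovich and B. Kleiner, \emph{Coarse Alexander duality and duality groups}, J. Differential Geom. \textbf{69} (2005), 279--352.

\bibitem{KL} B. Kleiner and B. Leeb, \emph{Rigidity of quasi-isometries for symmetric spaces and Euclidean buildings}, Publ. Math. IH\'ES \textbf{86} (1997), 115--197.

\bibitem{Li} X. Li, \emph{Dynamic characterizations of quasi-isometry and applications to cohomology}, Algebr. Geom. Topol. \textbf{18} (2018), 3477--3535.

\bibitem{Pansu1} P. Pansu, \emph{Croissance des boules et des g\'eod\'esiques ferm\'ees dans les nilvari\'et\'es}, Ergodic Theory Dynam. Systems \textbf{3} (1983), 415--445.

\bibitem{Pansu2} P. Pansu, \emph{M\'etriques de Carnot--Carath\'eodory et quasiisom\'etries des espaces sym\'etriques de rang un}, Ann. of Math. \textbf{129} (1989), 1--60.

\bibitem{Sauer} R. Sauer, \emph{Homological invariants and quasi-isometry}, Geom. Funct. Anal. \textbf{16} (2006), 476--515.

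\bibitem{Shalom} Y. Shalom, \emph{Harmonic analysis, cohomology, and the large-scale geometry of amenable groups}, Acta Math. \textbf{192} (2004), 119--185.

\bibitem{Strebel} R. Strebel, \emph{A remark on subgroups of infinite index in Poincar\'e duality groups}, Comment. Math. Helv. \textbf{52} (1977), 317--324.

\bibitem{Whyte} K. Whyte, \emph{Amenability, bi-Lipschitz equivalence, and the von Neumann conjecture}, Duke Math. J. \textbf{99} (1999), 93--112.

\end{thebibliography}

\end{document}
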